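# Semi-parametric regression: The computational limit of efficiency gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structure in the nonparametric part of a partially linear model lowers the variance bound for the parametric part. We ask whether a feasible estimator can collect this gain. For the sparse partially linear additive model we find the asymptotic minimax variance, with its exact constant, among all estimators and among polynomial-time estimators. There are three phases. With weak signals no estimator gains, and with strong signals a polynomial-time estimator attains the information bound. In between, exhaustive search attains that bound, but no polynomial-time estimator improves on the variance of the *unstructured* model by any constant factor, provided that finding cliques is hard in the worst case. Double machine learning is then exactly optimal in polynomial time, although its inefficiency may be arbitrarily large. In a regime of polynomial growth, the information bound is attainable in polynomial time if and only if NP ⊆ BPP.

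## 1. Introduction

Consider $n$ i.i.d. copies of $(Y,X,\mathbf Z)$, with $X\in[-1,1]$ and $\mathbf Z\in[-1,1]^d$. In the partially linear model
$$Y=\beta X+m(\mathbf Z)+\epsilon,\tag{1}$$
the information for $\beta$ is $I_{\rm PL}(P)=I_gE\{X-\mu(\mathbf Z)\}^2$. Here $\mu(\mathbf Z)=E(X\mid\mathbf Z)$, and $I_g$ is the Fisher information of the error density $g$. Yu, Mammen and Park [25] showed that when $m$ is additive, $\mu$ is replaced by the additive projection of $X$. The information can then be much larger, and smooth backfitting attains it.

With many covariates, the standard form of their model is
$$m(\mathbf z)=m_0+\sum_{j\in S^0}m_j(z_j),\qquad |S^0|=k,\tag{2}$$
with $S^0$ unknown. Let $\mathcal H_S$ be the closure in $L_2(P)$ of the additive functions of $(Z_j)_{j\in S}$, constants included. Let $\eta$ be the projection of $X$ onto $\mathcal H_{S^0}$. For known $S^0$, the information bound of [25] is
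$$I(P)=I_gE\{X-\eta(\mathbf Z)\}^2\ \ge\ I_{\rm PL}(P).$$
Double selection [1] and double machine learning [4] work at the level of $I_{\rm PL}$. They adjust for every covariate that predicts $X$, including those with no effect on $Y$.

We show that in a range of signal strengths, which we identify up to order, this loss is avoidable statistically and unavoidable computationally. The lower bound is a Hájek–Le Cam inequality for algorithms. It has the exact constant, it requires neither regularity nor unbiasedness of the estimator, and it rests on worst-case hardness. It already holds when $k$ and the degree of dependence among the covariates grow arbitrarily slowly.

Efficiency under sparsity has been studied without computational constraints. Farrell [7] contrasts oracle and semi-parametric efficiency. Janková and van de Geer [14] and van de Geer [22] derive variance bounds, and [22] shows that sparsity can reduce the variance of the debiased Lasso.

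The closest hardness results are those of Zhang, Wainwright and Jordan [26] for prediction and of Gao and Aragam [9] for selection. Both exhibit a gap governed by a restricted eigenvalue. Like [8, 13, 16], they concern algorithms that must return a sparse vector or a support, which an estimator of $\beta$ need not do. For unrestricted output, Buhai, Ding and Tiegel [3] and Xie and Huang [24] give evidence of gaps in sample size or rate, using average-case problems and low-degree polynomials. A Cramér–Rao inequality restricted to low-degree statistics appears in [10]. We know of no earlier result that determines the best asymptotic variance of polynomial-time estimators in a model where it differs from the attainable information bound.

## 2. Semi-parametric efficiency in polynomial time

Limits are taken as $d\to\infty$. The quantities $n,k,\kappa,\Delta,J$ depend on $d$, and $C$ denotes a generic constant. We write $\operatorname{var}_u$ for the variance under the uniform law on $[-1,1]$.

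Fix a uniformly bounded class $\mathcal C$ of component functions that contains $z\mapsto\theta z$ for $|\theta|\le1$. Fix also $0<\sigma_0<\sigma_1\le1/10$. The model $\mathcal P$ consists of the laws of the form (1)–(2), with $|\beta|,|m_0|\le1$, that satisfy the following conditions.

**Assumptions A.**

- **A1.** The error is independent of $(X,\mathbf Z)$. Its density $g$ is fixed, positive, symmetric and sub-Gaussian, and $\varphi=g'/g$ is Lipschitz.
- **A2.** $\mathbf Z$ has a density, its marginal densities are at most $1$, and for all $f_1,\dots,f_d$,
$$\operatorname{var}\sum_jf_j(Z_j)\ge\kappa^{-1}\sum_j\operatorname{var}_uf_j .$$
- **A3.** Each $m_j$ belongs to $\mathcal C$, and $\mu$ is a constant plus at most $k$ additive components from $\mathcal C$.
- **A4.** $E(X-\mu)^2\ge\sigma_0^2$ and $E(X-\eta)^2\ge\sigma_1^2$.
- **A5.** For all $S$ with $|S|\le k$, all $b\in\mathbb R$ and all $f\in\mathcal H_S$,
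$$E\{m(\mathbf Z)-bX-f(\mathbf Z)\}^2\ge\Delta^2\,|S^0\setminus S|.$$

The constant $\kappa$ measures concurvity. Condition A5 is the additive version of the separation condition for subset selection in [19, 12]. The two variances to be compared are
$$V_{\rm PL}=\frac1{I_g\sigma_0^2},\qquad V_{\rm A}=\frac1{I_g\sigma_1^2},$$
and their ratio can be arbitrarily large. We impose the following conditions throughout.

**Assumptions B.**

- **B1.** There are functions $\boldsymbol\psi=(\psi_1,\dots,\psi_J)$, centered and orthonormal under the uniform law, with $\sum_l\psi_l^2\le CJ$. Their span, together with the constants, approximates $\mathcal C$ uniformly with sup-norm error $o(n^{-1/2}/k)$.
- **B2.** $k\to\infty$, $\kappa\to\infty$, $k\le d/2$, $\Delta\le1/2$ and $n\le d^C$. With $\lambda=J+\log d$, we have $\kappa^2k^2\lambda\le n^{3/10}$.
- **B3.** The sequences above, $\sigma_0$, $\boldsymbol\psi$ and $\varphi$ can be computed, and $g$ can be sampled, in time polynomial in $d$ and in the number of digits required.

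An estimator is *polynomial-time* if it is a randomized algorithm that reads binary digits of the data and stops within $d^c$ steps for some $c$. Define
$$R(\hat\beta)=\lim_{M\to\infty}\ \limsup_{d\to\infty}\ \sup_{P\in\mathcal P}E_P\min\{n(\hat\beta-\beta)^2,M\}.$$
Let $R^*$ be its infimum over all estimators, and $R^{\rm poly}$ its infimum over polynomial-time estimators.

**Hypothesis C.** There is no constant $c$ such that, for every $h$, the existence of an $h$-clique in an $N$-vertex graph can be decided by a bounded-error randomized algorithm in time $O(N^c)$.

This is the randomized, non-uniform form of FPT ≠ W[1]. It follows from the randomized exponential time hypothesis by the standard reduction; see [6, Chapter 14].

We first give the idea informally. In the least favorable submodel of (1), $\beta=t$ and $m=v-t\mu$, so that
$$Y=v(\mathbf Z)+t\{X-\mu(\mathbf Z)\}+\epsilon.$$
This submodel can be simulated, and no estimator beats $V_{\rm PL}$ on average over suitable values $t_1,\dots,t_K$. Structure helps by excluding most of the functions $v-t_a\mu$. We arrange that the value which is not excluded is a random hash of the solution of a search problem. An estimator that beats $V_{\rm PL}$ must do better than average at that value, and simulation reveals this.

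**Theorem 1.** *Suppose that $J\le C\log d$, and put $B=n\Delta^2/\log d$. The minimax variances are as follows. Only the starred entry uses Hypothesis C.*

| Separation | $R^*$ | $R^{\rm poly}$ |
|---|---|---|
| $B\to0$ | $V_{\rm PL}$ | $V_{\rm PL}$ |
| $B\to\infty$ and $B/\kappa\to0$ | $V_{\rm A}$ | $V_{\rm PL}$ (\*) |
| $B/\kappa\to\infty$ | $V_{\rm A}$ | $V_{\rm A}$ |

Thus computation multiplies the required squared signal strength by the concurvity constant, and below that level the entire gain is lost.

The theorem covers linear components with $d=n$ and $k,\kappa\asymp\log\log n$. It also covers components with bounded second derivatives, taking $J\asymp n^{0.26}$, $\log d\asymp n^{0.27}$ and $k,\kappa\asymp\log n$.

Under faster growth we obtain an unconditional equivalence.

**Theorem 2.** *Suppose that $n\Delta^2/\lambda\to\infty$, and that $k\ge d^c$ and $\kappa\ge d^c\,n\Delta^2$ for some $c>0$. Then $R^*=V_{\rm A}$, and*
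$$R^{\rm poly}=\begin{cases}V_{\rm A},&\text{if }\mathrm{NP}\subseteq\mathrm{BPP},\\ V_{\rm PL},&\text{otherwise.}\end{cases}$$

An example is $d=n$, $k\asymp n^{0.01}$, $\kappa\asymp n^{0.1}$, $n\Delta^2\asymp n^{0.05}$ and $J\le n^{0.045}$, which allows components with twelve bounded derivatives.

The lower bounds hold even if $g$ is known, while the estimators attaining them adapt to $g$. These are worst-case statements over designs. We do not treat the boundary cases $B\asymp1$ and $B\asymp\kappa$. All proofs are in the Appendix.

## 3. Semi-parametric efficient estimation

The estimators combine known devices. They use $k$, $\kappa$, $\sigma_0$, the basis, and a bound on the sub-Gaussian constant of $g$.

### 3.1. Pilot estimators

Let $\Psi$ be the column-centered design matrix with blocks $\Psi_0,\dots,\Psi_d$, formed from $X,\boldsymbol\psi(Z_1),\dots,\boldsymbol\psi(Z_d)$. For a vector $u$ with corresponding blocks, write $\|u\|_{2,1}=\sum_j\|u_j\|$. The group Lasso $\hat\vartheta$ minimizes
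$$(2n)^{-1}\|\mathbf Y-\Psi u\|^2+\varrho\|u\|_{2,1},\qquad\varrho=C\sqrt{\lambda/n};$$
see [17]. With a fitted intercept it gives a pilot $\hat f=\hat\beta X+\hat m(\mathbf Z)$. We also need a residual $T$ of $X$, and we consider two choices.

- *Unstructured.* Compute $\hat f$ from all covariates. Put $T=X-\hat\mu(\mathbf Z)$, where $\hat\mu$ is the group Lasso fit of $X$ on $\mathbf Z$, clipped to $[-1,1]$.
- *Structured, given $S$.* Compute $\hat f$ from $X$ and the covariates in $S$. Let $T$ be the residual function from the least squares fit of $X$ on $1$ and $\boldsymbol\psi(Z_j)$, $j\in S$.

### 3.2. Adapting to the error density

We use a one-step correction as in [2, 18, 25], with the score criterion of Cox [5]. Enumerate, by length of description, the odd and compactly supported cubic splines with rational knots and coefficients. Among the first $\log n$ of them, retain those with $C^2$ norm at most $\log n$.

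On one half of the sample, compute $\hat f$ and $T$. On the same half, let $\hat\varphi$ minimize $\sum_i(\phi^2+2\phi')(\hat\epsilon^i)$ over the retained splines $\phi$, where $\hat\epsilon=Y-\hat f$. On the other half, compute
$$\hat\beta+\frac{\sum_iT^i\hat\varphi(\hat\epsilon^i)}{\sum_iT^iX^i\hat\varphi'(\hat\epsilon^i)}.$$
Exchange the halves and average. The two choices in Section 3.1 give polynomial-time estimators $\tilde\beta_{\rm PL}$ and $\tilde\beta(S)$.

Let $\eta_J$ be the $L_2(P)$ projection of $X$ onto the span of $1$ and $\boldsymbol\psi(Z_j)$, $j\in S^0$.

**Theorem 3.** *Uniformly over $\mathcal P$,*
$$\tilde\beta-\beta=-\frac1{nI_gET_0^2}\sum_{i=1}^nT_0^i\varphi(\epsilon^i)+o_p(n^{-1/2}),$$
*where $T_0=X-\mu$ for $\tilde\beta=\tilde\beta_{\rm PL}$, and $T_0=X-\eta_J$ for $\tilde\beta=\tilde\beta(S^0)$. The leading terms have variance $\{nI_{\rm PL}(P)\}^{-1}$ and at most $\{nI(P)\}^{-1}$, respectively. In particular, $R(\tilde\beta_{\rm PL})\le V_{\rm PL}$ and $R(\tilde\beta(S^0))\le V_{\rm A}$.*

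### 3.3. Selecting the covariates

Let $\Pi_S$ be the projection in $\mathbb R^n$ onto the constants and the blocks indexed by $S\cup\{0\}$. Exhaustive search chooses $\hat S$ to minimize $\|(I-\Pi_S)\mathbf Y\|^2$ over $|S|=k$.

Our polynomial-time alternative uses debiasing weights in the manner of Javanmard and Montanari [15]. Put $\kappa'=C\kappa$ and $\zeta=C\lambda/\sqrt n$. Let $\mathcal N$ consist of the normalized nonzero integer vectors in $\mathbb R^J$ of length at most $3\sqrt J$. Rounding and a volume bound give
$$\max_{x\in\mathcal N}x^\top y\ge\|y\|/2,\qquad|\mathcal N|\le C^J.$$
For each $j\ge1$ and $x\in\mathcal N$, use convex programming, without reference to $\mathbf Y$, to find a centered vector $A\in\mathbb R^n$ with
$$\|A\|^2\le n\kappa',\qquad \max_l\big\|n^{-1}\Psi_l^\top A-x\,1\{l=j\}\big\|\le\sqrt{\kappa'\zeta}.\tag{3}$$
Let $\check S$ contain the $k$ indices $j$ with the largest values of
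$$\max_{x\in\mathcal N}\big\{x^\top\hat\vartheta_j+n^{-1}A^\top(\mathbf Y-\Psi\hat\vartheta)\big\}.$$

**Theorem 4.** *The following hold uniformly over $\mathcal P$.*

*(a) If $n\Delta^2/\lambda\to\infty$, then $P(\hat S=S^0)\to1$.*

*(b) If $J\le C\log d$ and $n\Delta^2/(\kappa\lambda)\to\infty$, then $\check S$ is polynomial-time and $P(\check S=S^0)\to1$.*

## 4. From efficiency gains to search algorithms

### 4.1. Encoding a search problem

An *agreement problem* has disjoint label sets $\mathcal A_1,\dots,\mathcal A_q$, called blocks, and at most $q^2$ constraints. A constraint $e$ joins two distinct blocks $b,b'$ and specifies maps $\alpha_{e,b}$ and $\alpha_{e,b'}$ from their labels into a common finite set. A *solution* chooses one label $w_b$ from each block so that $\alpha_{e,b}(w_b)=\alpha_{e,b'}(w_{b'})$ for every $e$. We assume that $q\le k$ and that there are at most $d/2$ labels.

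Fix numbers $\tau_1,\dots,\tau_K$, a coefficient $\theta\in(0,1]$ with $\sqrt n\,\theta\to\infty$, and a map $\pi:\mathcal A_1\to\{1,\dots,K\}$. Put
$$t_a=\tau_a/\sqrt n,\qquad\delta_a=t_a/(2\theta),\qquad\gamma=\kappa^{-1/2}.$$
One observation of $(X,\mathbf Z)$ is generated as follows.

1. Draw $H,W_1,\dots,W_q$ independently and uniformly on $[-1/2,1/2]$. Set $L_w=W_b$ for every $w\in\mathcal A_b$.
2. If there are constraints, then with probability $1/2$ activate a uniformly chosen one, say $e$, joining $b$ and $b'$. Color the elements of its common set by independent fair bits. Reset $L_w=W_{b'}$ for each $w\in\mathcal A_b$ whose image has color $1$. Likewise reset $L_w=W_b$ for each $w\in\mathcal A_{b'}$ whose image has color $1$.
3. Define the noisy version of a number $l$ by
$$\mathsf N(l)=(1-\chi)(l+\gamma\xi)+\chi\xi,$$
where $\chi\sim\text{Bernoulli}(\gamma^2)$ and $\xi$ is uniform on $[-1,1]$. With independent noise for each covariate, set
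$$Z_\circ=\mathsf N(H),\qquad Z_w=\begin{cases}\mathsf N(L_w-\delta_{\pi(w)}H),&w\in\mathcal A_1,\\ \mathsf N(L_w),&\text{otherwise.}\end{cases}$$
4. Fill the remaining coordinates with independent uniform variables on $[-1,1]$. Let $F$ be a fixed set of $k-q$ of them.
5. Put $X=Z_\circ/2+U$, where $U=\pm\sigma_0$ is an independent fair sign.

For a solution $w^*$, the variables $L_{w_1^*},\dots,L_{w_q^*}$ are always a permutation of $W_1,\dots,W_q$. Their sum is therefore known without knowing $w^*$. The noise in step 3 regularizes the design; a related device is used in [26].

Let $P_{\pi,w^*}$ be the law (1) with this design and with
$$\beta=t_{\pi(w_1^*)},\qquad m(\mathbf Z)=\theta\sum_{b=1}^qZ_{w_b^*}+\theta\sum_{j\in F}Z_j .$$

**Lemma 1.** *Suppose that $\sqrt n\,\Delta\to\infty$. For large $d$, all the laws $P_{\pi,w^*}$ belong to $\mathcal P$ in each of the following cases.*

*(a) $w^*$ is the only solution, $\theta=20q^2\Delta\le1$ and $q^2\gamma\to0$.*

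*(b) $q=1$, there are no constraints, $w^*$ is any label, and $\theta=2\Delta/\gamma\le1$.*

### 4.2. Decoding

The next theorem is the main step. Using a small advantage on a random hash to obtain a short list of candidates is an idea from hard-core predicates [11] and membership comparability [20]. Here the advantage is measured against a local asymptotic minimax bound.

**Theorem 5.** *Let $R(\hat\beta)<V_{\rm PL}$. There are constants $K,\tau_1,\dots,\tau_K,N_0,C$ and a randomized procedure with the following properties. Given an agreement problem and $\theta$, the procedure calls $\hat\beta$ at most $O(d\log d)$ times and lists at most $N_0$ labels of $\mathcal A_1$. It runs in polynomial time if $\hat\beta$ does.*

*If $q\theta\gamma\to0$, then for large $d$, every solution $w^*$ such that $P_{\pi,w^*}\in\mathcal P$ for all $\pi$ satisfies*
$$\Pr(w_1^*\text{ is listed})\ge\exp\{-C(1+nq^2\theta^2\gamma^2)\}.\tag{4}$$

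## Appendix

Probability statements about $\mathcal P$ are uniform over it. We write $\|\cdot\|_P$ for the $L_2(P)$ norm, with fitted functions held fixed. The estimators of Section 3 are unaffected, to the orders considered, by rounding to polynomially many digits.

### Preliminary bounds

Let $\Sigma$ be the covariance matrix of $(X,\boldsymbol\psi(Z_1),\dots,\boldsymbol\psi(Z_d))$, and let $\hat\Sigma=\Psi^\top\Psi/n$. By A2, the diagonal blocks of $\Sigma$ have norm at most $2$. For $f=\sum_{j\ge1}u_j^\top\boldsymbol\psi(Z_j)$, conditions A2 and A4 give
$$u^\top\Sigma u\ge\sigma_0^2u_0^2+\operatorname{var}(u_0\mu+f),\qquad \kappa^{-1}\sum_{j\ge1}\|u_j\|^2\le2\operatorname{var}(u_0\mu+f)+2u_0^2 .$$
Hence
$$\|u\|^2\le\kappa'\,u^\top\Sigma u.\tag{5}$$

A product of two unit linear forms in single blocks is bounded by $CJ$ and has variance at most $CJ$. Apply Bernstein's inequality over nets for all pairs of blocks. With probability tending to one, every block of $\hat\Sigma-\Sigma$, and the error of every block of sample means, has norm at most $\zeta$. On this event
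$$|u^\top(\hat\Sigma-\Sigma)u|\le\zeta\|u\|_{2,1}^2.\tag{6}$$
Since $\kappa k\zeta\to0$, it follows that
$$u^\top\hat\Sigma u=\{1+o(1)\}\,u^\top\Sigma u\quad\text{whenever }\|u\|_{2,1}\le C\sqrt k\,\|u\|.\tag{7}$$

By A3 and B1, $\mathbf Y=\text{const}+\Psi\vartheta+\mathbf e$. Here $\vartheta_0=\beta$, the vector $\vartheta$ is supported on $S^0\cup\{0\}$, and $\mathbf e$ is the error vector plus a remainder of Euclidean norm $o(1)$. For a projection $\Pi$ determined by the design, sub-Gaussianity gives
$$P\{\|\Pi\mathbf e\|^2>C(\operatorname{rank}\Pi+y)\}\le e^{-y},\qquad y\ge1.\tag{8}$$
Thus $\max_j\|\Psi_j^\top\mathbf e\|/n\le\varrho/2$ with probability tending to one. For $u=\hat\vartheta-\vartheta$, the definition of the group Lasso then yields
$$u^\top\hat\Sigma u+\varrho\|u\|_{2,1}\le4\varrho\sum_{j\in S^0\cup\{0\}}\|u_j\|.$$
By (5) and (7),
$$u^\top\Sigma u+u^\top\hat\Sigma u\le C\kappa k\lambda/n,\qquad \|u\|_{2,1}\le C\kappa k\sqrt{\lambda/n}.\tag{9}$$

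Fitting the intercept adds an error of order $O_p(n^{-1/2}+\zeta\|u\|_{2,1})=O_p(\sqrt{\lambda/n})$. The same argument applies to the fit restricted to $S^0$. It also applies to the regression of $X$ on $\mathbf Z$, whose errors are bounded and conditionally centered.

### Proof of Theorem 3

Put $D=\hat f-\beta X-m$ and $\sigma^2=ET_0^2=ET_0X\ge\sigma_0^2$. We claim that in both cases
$$\|D\|_P+\|T-T_0\|_P=O_p(n^{-0.35}),\qquad \|T\|_\infty+\|T_0\|_\infty=O_p(n^{0.15}).\tag{10}$$
The bound on $D$ follows from (9) and B2, and it also holds in the empirical norm of the pilot sample. The unstructured case is now immediate.

In the structured case, (5) shows that an $L_2(P)$-orthonormal basis $(\phi_l)$ of the fitted space satisfies $\sum_l\phi_l^2\le C\kappa kJ$. Since $E\phi_lT_0=0$, the vector of empirical means of $\phi_lT_0$ has expected squared length at most $C\kappa kJ/n$. The empirical and population norms are equivalent on this space, by (7) and the bound on the sample means. Therefore $\|T-T_0\|_P^2=O_p(\kappa kJ/n)$, and (10) follows.

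By A4, $|\hat\beta-\beta|\le\|D\|_P/\sigma_0$. Moreover, $E\,T_0(\hat m-m)$ vanishes in the unstructured case. In the structured case it is $o(n^{-1/2})$, because $T_0$ is orthogonal to the fitted space and B1 holds. Hence
$$E(TD)=\sigma^2(\hat\beta-\beta)+o_p(n^{-1/2}).\tag{11}$$

Integration by parts gives $E(\phi^2+2\phi')(\epsilon)=E(\phi-\varphi)^2(\epsilon)-I_g$. The empirical criterion differs from this by $O_p(n^{-0.35}\log^3n)$, uniformly over the candidates. The splines are dense among the odd functions in $L_2(g)$. Consequently $E(\hat\varphi-\varphi)^2(\epsilon)=o_p(1)$ and $E\hat\varphi'(\epsilon)=-I_g+o_p(1)$.

Now condition on the pilot sample, and note that $\hat\epsilon=\epsilon-D$. Since $\hat\varphi$ is odd, a Taylor expansion gives
$$E\,T\hat\varphi(\epsilon-D)=-E\hat\varphi'(\epsilon)\,E(TD)+O(\|T\|_\infty\|D\|_P^2\log n).$$
The remainder is $o_p(n^{-1/2})$. Also, by (10),
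$$E\{T\hat\varphi(\epsilon-D)-T_0\varphi(\epsilon)\}^2=o_p(1).$$
Let $\mathbb P'$ denote the average over the other half of the sample. These facts and (11) give
$$\mathbb P'T\hat\varphi(\hat\epsilon)=\mathbb P'T_0\varphi(\epsilon)-\sigma^2E\hat\varphi'(\epsilon)(\hat\beta-\beta)+o_p(n^{-1/2}),$$
$$\mathbb P'TX\hat\varphi'(\hat\epsilon)=\sigma^2E\hat\varphi'(\epsilon)+O_p(n^{-0.35}\log n).$$
Dividing and averaging over the two halves proves the expansion. Finally, $E(X-\eta_J)^2\ge E(X-\eta)^2$. The risk bounds follow because the truncated loss is bounded and Lipschitz. ∎

### Proof of Theorem 4

(a) Let $|S|=k$ and $|S^0\setminus S|=j\ge1$. There are at most $d^{2j}$ such sets. Put $\mathbf h=(I-\Pi_S)\Psi\vartheta$. By (7), A5 and B1, $\|\mathbf h\|^2\ge nj\Delta^2/4$. The residual sum of squares of $S$ exceeds that of $S^0$ by at least
$$\|\mathbf h\|^2+2\mathbf h^\top\mathbf e-\|(\Pi_S-\Pi_{S\cap S^0})\mathbf e\|^2.$$
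The last projection has rank at most $jJ$. Use (8) with $y=4j\log d$. With probability tending to one, the display is at least
$$\|\mathbf h\|^2-C\|\mathbf h\|\sqrt{j\lambda}-Cj\lambda>0$$
simultaneously for all such $S$ and $j$.

(b) By (5) and (6), for every unit vector $x$ and every $u$,
$$x^\top u_j\le\sqrt{\kappa'/n}\,\|\Psi u\|+\sqrt{\kappa'\zeta}\,\|u\|_{2,1}.$$
The right side is the support function of the compact convex set
$$\big\{n^{-1}\Psi^\top A+y:\ A\text{ centered},\ \|A\|^2\le n\kappa',\ \max_l\|y_l\|\le\sqrt{\kappa'\zeta}\big\}.$$
So (3) is feasible. It is strictly feasible after enlarging the constants. There are $d^{O(1)}$ programs to solve.

By (3), (8) and (9), every debiased statistic differs from $x^\top\vartheta_j$ by at most
$$|A^\top\mathbf e|/n+\sqrt{\kappa'\zeta}\,\|\hat\vartheta-\vartheta\|_{2,1}\le C\sqrt{\kappa\lambda/n}\,\big(1+\kappa k\sqrt\zeta\big)=o(\Delta).$$
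For $j\in S^0$, condition A5 with $S=S^0\setminus\{j\}$ gives $\operatorname{var}m_j(Z_j)\ge\Delta^2$. Hence $\|\vartheta_j\|\ge\Delta/2$ for large $d$. For the other $j\ge1$ we have $\vartheta_j=0$. This proves the claim. ∎

### Proof of Lemma 1

In both cases $q\max_a|\delta_a|\to0$. Thus all covariates lie in $[-1,1]$, and their marginal densities are at most $1$.

Conditionally on the variables in steps 1 and 2, the covariates are independent. Each has a conditional density that is at least $\gamma^2$ times the uniform density. This proves A2. Condition A3 holds with $\mu=Z_\circ/2$, and $E(X-\mu)^2=\sigma_0^2$.

Put $a=\pi(w_1^*)$. The covariates in $S^0$ depend on $H$ only through $L_{w_1^*}-\delta_aH$. Given this quantity, $H$ remains uniform on $[-1/2,1/2]$, except on an event of probability $|\delta_a|$. Also $E(Z_\circ-H)^2\le\gamma^2$. Therefore
$$E(X-\eta)^2\ge\tfrac14E\operatorname{var}(Z_\circ\mid\mathbf Z_{S^0})\ge\tfrac1{48}-o(1)>\sigma_1^2,$$
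which completes A4.

In case (b), each omitted covariate contributes conditional variance at least $\theta^2\gamma^2/3\ge\Delta^2$. These contributions add, by conditional independence, and A5 follows.

For case (a), define
$$v=\theta\sum_bW_b+\theta\sum_{j\in F}Z_j,\qquad s=\theta\sum_b\{\mathsf N(L_{w_b^*})-L_{w_b^*}\},$$
where each $\mathsf N$ uses the noise of the corresponding covariate. Neither $v$ nor $s$ depends on $\pi$. In both cases of the lemma,
$$m=v+s-\tfrac12t_a(1-\chi_{w_1^*})H,\qquad Es^2\le q^2\theta^2\gamma^2.\tag{12}$$
In case (a), it follows that $\|m-v\|_P\le\theta(q\gamma+|\delta_a|)\le\theta/(20q)$ for large $d$.

Let $|S|\le k$ and $S\ne S^0$. If $S$ omits $j\ge1$ members of $F$, the squared distance in A5 is at least $j\theta^2/3$, while $|S^0\setminus S|\le(q+1)j$. This gives A5.

Otherwise $S$ contains at most $q$ labels, and there are two possibilities.

- Some block $b$ has no label in $S$. Let $G$ be the event that no constraint is active.
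- $S$ has one label from each block. By uniqueness, these labels violate a constraint joining some $b$ and $b'$. Let $G$ be the event that this constraint is active and that the two distinct images have colors $1$ and $0$, respectively.

In either case $P(G)\ge1/(8q^2)$, and on $G$ the vector $(X,\mathbf Z_S)$ does not involve $W_b$. So every function of $(X,\mathbf Z_S)$ has squared distance at least $\theta^2/(96q^2)$ from $v$. Its distance from $m$ is then at least $\theta/(20q)=q\Delta$. Since $|S^0\setminus S|\le q$, this proves A5. ∎

### Proof of Theorem 5

*Step 1: constants.* Let $\ell(x)=\min(x^2,M)$, and let $V_M$ be its expectation under $N(0,V_{\rm PL})$. Choose $M$ and $\nu>0$ such that, for large $d$,
$$\sup_{P\in\mathcal P}E_P\,\ell\{\sqrt n(\hat\beta-\beta)\}\le V_M-7\nu.\tag{13}$$

Consider estimating $\tau$ from one $N(\tau,V_{\rm PL})$ observation. Under normal priors with increasing variance, the Bayes risk tends to $V_M$. The Bayes risk is also continuous in the prior for the Wasserstein distance. We can therefore choose rationals $\tau_1,\dots,\tau_K$ whose uniform prior has Bayes risk greater than $V_M-\nu$.

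*Step 2: a conditional experiment.* Let $\bar\varphi$ be $\varphi$ truncated at $\pm n^{1/4}$, and put
$$p_a(u\mid r)=\tfrac12\{1-t_au\bar\varphi(r)\},\qquad u=\pm\sigma_0.$$
For fixed $\mathbf r\in\mathbb R^n$, consider observing independent $U^i\sim p_a(\cdot\mid r^i)$. If $n^{-1}\sum_i\bar\varphi(r^i)^2\to I_g$, the log likelihood ratio relative to fair signs is
$$-\tau_an^{-1/2}\sum_iU^i\bar\varphi(r^i)-\tfrac12\tau_a^2\sigma_0^2I_g+o(1).$$
The Lindeberg condition holds, so the limit is the Gaussian experiment of Step 1.

The Bayes risk is the expectation of a Lipschitz function of the $K$ likelihood ratios, and these have bounded second moments. It therefore converges. Hence there is $\nu'>0$ such that, for large $n$, the Bayes risk exceeds $V_M-\nu$ whenever
$$\Big|n^{-1}\sum_i\bar\varphi(r^i)^2-I_g\Big|\le\nu'.$$
Call such an $\mathbf r$ *good*.

*Step 3: the procedure.* Let $\omega$ collect the randomness in steps 1–4 of Section 4.1. Then $v=v(\omega)$ and $\mathbf Z=\mathbf Z(\omega,\pi)$. Let $Q$ be the law of $n$ i.i.d. pairs $(\omega^i,r^i)$ in which $r^i\sim g$ is independent of $\omega^i$. Draw from $Q$ once, and hold the result fixed.

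For given $\pi$ and $a$, draw $U^i\sim p_a(\cdot\mid r^i)$ and apply $\hat\beta$ to
$$Y^i=v(\omega^i)+r^i,\qquad X^i=Z_\circ^i/2+U^i,\qquad\mathbf Z^i=\mathbf Z(\omega^i,\pi).\tag{14}$$
Let $\Lambda(\pi,a)$ be the expectation of $\ell\{\sqrt n(\hat\beta-t_a)\}$ over the $U^i$ and the randomization of $\hat\beta$. With $\pi$ uniformly random, define
$$\Gamma(w)=E_\pi\Lambda(\pi,\pi(w)),\qquad w\in\mathcal A_1.$$
By Hoeffding's inequality, $O(\log d)$ simulations per label estimate every $\Gamma(w)$ within $\nu/2$, with probability at least $1/2$. List the $N_0=\lceil M^2K/\nu^2\rceil$ labels with the smallest estimates.

No step uses a solution. The simulated coordinates have bounded marginal densities. By B3, the digits read by a polynomial-time $\hat\beta$ can therefore be generated in polynomial time with failure probability $2^{-n^2}$. This is negligible in (4).

*Step 4: few labels have a low score.* The data (14) depend on $a$ only through the $U^i$. For good $\mathbf r$, Step 2 therefore gives
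$$K^{-1}\sum_a\Lambda(\pi,a)\ge V_M-\nu\quad\text{for every }\pi.$$
Let $\mathcal L=\{w:\Gamma(w)\le V_M-2\nu\}$, and suppose that it is nonempty. Let $\hat p_\pi$ be the empirical distribution of $\pi(w)$, $w\in\mathcal L$. These values are independent and uniform, so
$$V_M-2\nu\ \ge\ E_\pi\sum_a\hat p_\pi(a)\Lambda(\pi,a)\ \ge\ V_M-\nu-M\sqrt{K/|\mathcal L|}.$$
Thus $|\mathcal L|\le N_0$. When the estimates are accurate, it follows that every label with $\Gamma(w)\le V_M-4\nu$ is listed.

*Step 5: the true label has a low score.* Let $Q^*$ be the law of $n$ i.i.d. pairs $(\omega,r)$ with $r=s(\omega)+\epsilon$, where $s$ is as in (12). Fix $\pi$ and put $a=\pi(w_1^*)$. Under $P_{\pi,w^*}$, the data have the form (14) with
$$r=s+t_a(U+\rho)+\epsilon,\qquad \rho=\tfrac12\{Z_\circ-(1-\chi_{w_1^*})H\}.$$
Here $|\rho|\le1$ and $E\rho^2\le C\gamma^2$.

Given $\omega$, the pair $(r,U)$ has density $\frac12g\{r-s-t_a(u+\rho)\}$. We compare this with $g(r-s)\,p_a(u\mid r)$. The location family of $g$ is differentiable in quadratic mean. Expanding both square roots, we bound the squared Hellinger distance between the two laws of $(\omega,r,U)$ by
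$$Ct_a^2\Big[E\rho^2+E\{\bar\varphi(\epsilon+s)-\varphi(\epsilon)\}^2+t_a^2n^{1/2}E\bar\varphi(\epsilon+s)^2+o(1)\Big].$$
Since $\varphi$ is Lipschitz and $Es^2\to0$, this is $o(1/n)$, uniformly in $\pi$. The $n$-fold products are therefore at total variation distance $o(1)$.

Averaging (13) over $\pi$ now gives
$$E_{Q^*}\Gamma(w_1^*)\le V_M-6\nu.$$
By Markov's inequality, $Q^*\{\Gamma(w_1^*)\le V_M-4\nu\}\ge2\nu/V_M$. Also, $\mathbf r$ is good with $Q^*$-probability tending to one, by the law of large numbers and $E\{\bar\varphi(\epsilon+s)-\varphi(\epsilon)\}^2\to0$. Let $\mathcal E$ be the intersection of these two events. Then $Q^*(\mathcal E)\ge\nu/V_M$ for large $d$.

*Step 6: change of measure.* Since $\varphi$ is Lipschitz and $E\varphi(\epsilon)=0$,
$$\operatorname{KL}(Q^*\|Q)=nE\{\log g(\epsilon)-\log g(\epsilon+s)\}\le CnEs^2\le Cnq^2\theta^2\gamma^2.$$
The data processing inequality gives
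$$\operatorname{KL}(Q^*\|Q)\ge Q^*(\mathcal E)\log\{1/Q(\mathcal E)\}-\log2.$$
Hence $Q(\mathcal E)\ge\exp\{-C(1+nq^2\theta^2\gamma^2)\}$. Steps 3 and 4 now yield (4). ∎

### Proof of Theorem 1

*Upper bounds.* On the event that selection is correct, $\tilde\beta(\hat S)$ and $\tilde\beta(\check S)$ equal $\tilde\beta(S^0)$. All the upper bounds thus follow from Theorems 3 and 4.

*The bound $R^*\ge V_{\rm A}$.* Take independent uniform covariates and $m=\sum_{j\in S^0}Z_j$. Let $X=cZ_\circ+U$, where $\circ\notin S^0$ and $c^2/3+\sigma_0^2=\sigma_1^2$. Assumptions A hold. The submodel in which only $\beta$ varies has information $I_g\sigma_1^2$. The local asymptotic minimax theorem [23, Theorem 8.11] gives $R^*\ge V_{\rm A}$.

*The case $B\to0$.* Increasing $\Delta$ shrinks the model, so we may assume that $\sqrt n\,\Delta\to\infty$ and still $B\to0$. Suppose that $R(\hat\beta)<V_{\rm PL}$.

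Use Lemma 1(b) with $\lfloor d/2\rfloor$ labels. Its condition $\theta\le1$ follows from B2, and $n\theta^2\gamma^2=4n\Delta^2=o(\log d)$. By Theorem 5, every label is listed with probability at least $d^{-o(1)}$. This is impossible for a list of bounded length.

*The starred entry.* Suppose that a polynomial-time estimator has $R(\hat\beta)<V_{\rm PL}$. Fix $h\ge2$, and take a graph on $N$ vertices.

Form one block of vertices for each $i\le h$, and one block of ordered edges for each pair $i<i'$. Require the endpoints of each chosen edge to agree with the two chosen vertices. This is an agreement problem with $q=h+\binom h2$ blocks. Its solutions are the ordered $h$-cliques.

We isolate a solution by the method of [21]. Treat the blocks in turn. For each block, choose $i$ uniformly from $\{1,\dots,\lceil2\log_2N\rceil+2\}$, and retain each label independently with probability $2^{-i}$. Suppose that $x\ge1$ labels of the current block extend to a solution. If $2x\le2^i<4x$, exactly one of these labels survives with probability at least $1/8$. So, if a clique exists, exactly one solution survives with probability at least $(C\log N)^{-q}$.

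Take $d=N^3$ and $\theta=20q^2\Delta$. For large $N$, B2 and $B/\kappa\to0$ imply the conditions of Lemma 1(a) and Theorem 5. Moreover,
$$nq^2\theta^2\gamma^2=400q^6(B/\kappa)\log d=o(\log d).$$
Run the procedure independently with each block in the role of $\mathcal A_1$. Choose a random label from each list, and check whether these labels form a solution.

If a clique exists, the entire trial succeeds with probability $d^{-o(1)}$. So $d$ trials find a clique with probability tending to one. The running time is $O(N^c)$, with $c$ independent of $h$, and a clique is never reported falsely. This contradicts Hypothesis C. ∎

### Proof of Theorem 2

Theorems 3 and 4(a), together with the parametric lower bound above, give $R^*=V_{\rm A}$ and $R^{\rm poly}\le V_{\rm PL}$.

For rounded data, the existence of a set $S$ with residual sum of squares below a given value is a question in NP. If NP ⊆ BPP, binary search and self-reduction compute $\hat S$ in randomized polynomial time. Then $R^{\rm poly}=V_{\rm A}$.

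Conversely, suppose that a polynomial-time estimator has $R(\hat\beta)<V_{\rm PL}$. By the Valiant–Vazirani theorem [21] and the parsimonious reduction to 3-SAT, NP ⊆ BPP follows if we can find, in randomized polynomial time, the satisfying assignment of any 3-CNF formula that has exactly one.

Given such a formula, form a block for each variable, with its two values as labels. Form a block for each clause, with its satisfying local assignments as labels. Add the constraints that these agree.

Suppose that a list $\mathcal L_i$ contains the correct assignment to the first $i$ variables; we start with the empty assignment. Add a block $\mathcal A_1=\mathcal L_i\times\{0,1\}$, constrained to agree with the first $i+1$ variable blocks. The resulting problem has $q$ blocks, with $q$ independent of $i$, and it has exactly one solution.

Take $d=q^{c'}$ for an integer $c'\ge7/c$, and put $\theta=20q^2\Delta$. For large $q$ we have $q\le k$ and $\theta\le1$, and
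$$q^2\gamma\to0,\qquad nq^2\theta^2\gamma^2\le400q^6d^{-c}\to0.$$
If $|\mathcal L_i|=O(\log q)$, there are fewer than $d/2$ labels. By Lemma 1(a) and Theorem 5, one run lists the correct extension with probability bounded away from zero.

Let $\mathcal L_{i+1}$ be the union of the lists from $O(\log q)$ independent runs. It has size $O(\log q)$, and it contains the correct extension with probability at least $1-q^{-2}$. After the last variable, check each listed assignment. This finds the solution in polynomial time with probability at least $1-1/q$. Hence NP ⊆ BPP. ∎
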